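\documentclass[conference,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The Cost of Accuracy in the Classical\\ Simulation of Quantum Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the classical simulation of quantum communication, Alice knows a $d$-dimensional state, Bob knows a measurement, and they exchange bits until Bob can sample the outcome within total variation distance $\eps$. Earlier work shows that (1) $O(d\log(1/\eps))$ bits suffice, (2) $\Omega(d)$ bits are needed for constant $\eps$, and (3) $O(d\log d)$ bits suffice on average for every $\eps$. These bounds leave open how the cost depends on the accuracy.

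We determine this dependence up to constant factors, for all large $d$ and $2^{-d}\le\eps\le\eps_0$. The answer depends on how bits are counted. The worst-case cost is $\Theta(d\log(1/\eps))$, while the expected cost is $\Theta(d\log\log(1/\eps))$. Both lower bounds allow shared randomness and any number of rounds.

Our protocol applies the ring toss code of Hill et al.\ to a sequence of shrinking rings, and sends one message of expected length at most $d\log\ln(2/\eps)+10d$. Our converse uses rings in the input space to split an arbitrary protocol into pieces on which the inner product of the inputs is nearly Gaussian. The same rates hold for simulating measurements on a maximally entangled state.
\end{abstract}

\begin{IEEEkeywords}
Classical simulation, quantum communication, communication complexity, ring toss code, rejection sampling.
\end{IEEEkeywords}

\section{Introduction}
For a unit vector $\psi\in\mathbb{C}^d$ and a measurement $M=\{M_b\}$, the Born rule gives outcome $b$ probability $\ip{\psi}{M_b\psi}$. If Alice knows $\psi$ and Bob knows $M$, they can sample this outcome by sending $n=\log d$ qubits. The goal of \emph{classical simulation} (also called classical teleportation~\cite{cgm}) is to do so with bits. A protocol consists of
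\begin{itemize}
\item a random variable $Z$, independent of the inputs and known to both parties;
\item rules for exchanging bits, whose transcripts form a prefix-free set for each value of $Z$;
\item a rule that gives Bob's output as a function of $M$, $Z$ and the transcript.
\end{itemize}
It is an \emph{$\eps$-simulation} if, for every $(\psi,M)$, the output is within total variation distance $\eps$ of the Born distribution. Let $W_\eps(d)$ be the least worst-case length of an $\eps$-simulation, and $C_\eps(d)$ the least expected length on the worst input.

A qubit can be simulated exactly with two bits~\cite{tb,rtq}. In general dimension, exact simulation needs $\Omega(d)$ bits~\cite{bct}. Massar et al.~\cite{mbcc} achieved it with $O(d\log d)$ expected bits, and Castellano et al.~\cite{csb} did so with a single message. De Gois et al.~\cite{gsv} recently proved that no message of bounded length suffices once $d\ge4$.

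These lower bounds are about zero error, which no experiment attains. For $\eps>0$, Alice can send the nearest point of an $\eps$-net, and Montanaro~\cite{montanaro} showed that this is optimal for small constant $\eps$, even with interaction (see also the discussion in~\cite{hb}). To our knowledge, the best bounds for $\eps\le\eps_0$ have been
\begin{align}
\Omega(d)&\le W_\eps(d)\le O\big(d\log(1/\eps)\big),\label{eq:oldW}\\
\Omega(d)&\le C_\eps(d)\le O\big(d\min\{\log(1/\eps),\log d\}\big).\label{eq:oldC}
\end{align}
The lower bounds do not grow as $\eps$ decreases. This raises the question of how much harder a more accurate quantum device is to simulate.

We answer it with an idea from relative entropy coding. Hill et al.~\cite{ring} view rejection sampling as a search over the sender's input space. Each proposal is a set, or \emph{ring}, whose probability the receiver can compute, and the cost of a sample is set by the probability of the ring that catches the input. We use this view in both directions and obtain the following results, for large $d$ and $2^{-d}\le\eps\le\eps_0$.
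\begin{itemize}
\item We construct the \emph{nested ring code}, a one-message $\eps$-simulation with expected length at most $d\log\ln(2/\eps)+10d$. This improves the dependence on $\eps$ in~\eqref{eq:oldC} exponentially.
\item We prove that $C_\eps(d)=\Omega(d\log\log(1/\eps))$. Hence the code is optimal up to a constant factor, even among interactive protocols.
\item We prove that $W_\eps(d)=\Omega(d\log(1/\eps))$, which closes the gap in~\eqref{eq:oldW}.
\item We obtain the same two rates for local measurements on $n$ Bell pairs.
\end{itemize}

\subsection{Notation}
We write $\log$ for the binary logarithm, $\ln$ for the natural logarithm, $|\cdot|$ for the Euclidean norm, and $a_+=\max\{a,0\}$. The measure $\mathcal N(m,\tau^2I_d)$ on $\R^d$, and also its density, is denoted by $\gamma_{m,\tau}$. We put $\gamma=\gamma_{0,1}$ and reserve $G$ for an independent vector with law $\gamma$. The standard normal density on $\R$ is $\varphi$. All maps are measurable, measurements have finitely many outcomes, and private coins are included in $Z$.

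\section{Preliminaries}
Let $\mu$ be the unitarily invariant probability measure on the pure states of $\mathbb{C}^d$.

\begin{definition}[Cap]
For a pure state $c$ and $t>0$, let
\begin{equation}
S(c,t)=\{\psi:1-|\ip{c}{\psi}|^2\le t\}.
\end{equation}
\end{definition}
For $t\le1$ we have $\mu(S(c,t))=t^{d-1}$. The cap is the ball of radius $\sqrt t$ for the trace distance $(1-|\ip c\psi|^2)^{1/2}$, which is a metric.

\subsection{The Ring Toss Code}
We need a version of~\cite[Thm.~1]{ring} in which the proposals need not follow the output marginal. The code and the argument are those of~\cite{ring}.

\begin{lemma}[Ring toss code]\label{lem:ring}
Let $X\sim P_X$, and let $S_1,S_2,\dots$ be i.i.d.\ random sets, independent of $X$, with $\Prob(x\in S_1)=\alpha>0$ for every $x$. Put $K=\min\{i:X\in S_i\}$ and $w_i=P_X(S_i)$. There is a prefix-free code for $K$, determined by $P_X$ and the sets, with expected length at most $\E\log(1/w_K)+\log(2e)$.
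\end{lemma}
\begin{proof}
The numbers $Q(k)=w_k\prod_{i<k}(1-w_i)$ sum to at most one, so there is a code with lengths $\lceil-\log Q(k)\rceil$. Given $K\ge i$, the variable $X$ still has law $P_X$ and is independent of $S_i$. Hence
\begin{align*}
\E\sum_{i<K}\log\frac1{1-w_i}
&=\E[K]\,\E\Big[(1-w_1)\log\frac1{1-w_1}\Big]\\
&\le\E[K]\,\E[w_1]\log e.
\end{align*}
Finally, $\E[K]=1/\alpha$ and $\E[w_1]=\alpha$.
\end{proof}

\section{The Nested Ring Code}
\begin{theorem}\label{thm:upper}
For $d\ge2$ and $0<\eps\le1$, there is an $\eps$-simulation consisting of one message from Alice whose expected length on every input is at most
\begin{equation}
d\log\ln(2/\eps)+10d .
\end{equation}
\end{theorem}
\begin{proof}
Put $L=\min\{d,4\ln(2/\eps)\}\ge1$ and $t_k=4^{-k}/L$.

\emph{Encoder.} For each stage $k\ge1$, the parties share a fresh sequence of caps with parameter $t_k$ and i.i.d.\ centers drawn from $\mu$. Let $c_k$ be the center of the first cap that contains $\psi$. Given $\psi$, the $c_k$ are independent, and $c_k$ is uniform on $S(\psi,t_k)$. Let $V_k=\bigcap_{j\le k}S(c_j,t_j)$, with $V_0$ the whole space.

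The parties also share a uniform $U\in(0,1)$ and set
\begin{equation}
J=\min\{k\ge1:U<(1-2^{-k})^2\}.
\end{equation}
Then $\E J=1+\sum_{k\ge1}(2^{1-k}-4^{-k})=8/3$. Alice sends the accepted indices of stages $1,\dots,J$. At stage $k$ she uses Lemma~\ref{lem:ring} with $P_X$ uniform on $V_{k-1}$.

\emph{Decoder.} By refining the measurement, assume $M_b=v_bv_b^*$, so that $\sum_b|v_b|^2=d$. Put $a_{0,b}=0$ and
\begin{equation}
a_{k,b}=\max_{j\le k}\big(|\ip{v_b}{c_j}|-2^{-j}|v_b|/\sqrt d\,\big)_+ .
\end{equation}
Starting from $0$, Bob lays out consecutive intervals of length $a_{k,b}^2-a_{k-1,b}^2$, ordered first by $k$ and then by $b$. He outputs the label $b$ of the interval that contains $U$. Since $\sum_b|\ip{v_b}{c_k}|^2=1$, the triangle inequality gives $\sum_ba_{k,b}^2\ge(1-2^{-k})^2$. So the first $J$ stages determine the output.

\emph{Error.} Let $p_b=|\ip{v_b}\psi|^2$, and let $q$ be the output distribution given all the $c_k$. Then $q_b\le\sup_ka_{k,b}^2$. Up to a phase, $c_j=\sqrt{1-s_j}\,\psi+\sqrt{s_j}\,e_j$, where $s_j\le t_j$ and $e_j$ is uniform on the unit sphere of $\psi^\perp$. Therefore $\sqrt{q_b}\le\sqrt{p_b}+\eta_b$, where
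\begin{equation}
\eta_b^2=\sum_{j\ge1}4^{-j}\Big(\frac{|\ip{v_b}{e_j}|}{\sqrt L}-\frac{|v_b|}{\sqrt d}\Big)_+^2 .
\end{equation}
If $L=d$, then $\eta=0$. Otherwise, for $v_b\neq0$, the variable $h=|\ip{v_b}{e_j}|^2/|v_b|^2\le1$ satisfies $\Prob(h>x)\le(1-x)^{d-2}$ for $0\le x<1$. Thus
\begin{equation*}
\E\Big(\sqrt{\tfrac hL}-\tfrac1{\sqrt d}\Big)_+^2\le\E\big(h-\tfrac Ld\big)_+\le\frac{(1-L/d)^{d-1}}{d-1}\le\frac{e^{-L/2}}{d-1}.
\end{equation*}
Summing over $j$ and $b$ gives $\E|\eta|^2\le e^{-L/2}$. By Cauchy--Schwarz, the error is at most
\begin{equation*}
\E\sum_b(q_b-p_b)_+\le\E\sum_b\eta_b(\sqrt{q_b}+\sqrt{p_b})\le2e^{-L/4}=\eps .
\end{equation*}

\emph{Length.} By unitary invariance, the law of the length does not depend on $\psi$, so we may take the state to be $\Psi\sim\mu$. Given $c_1,\dots,c_{k-1}$, it is uniform on $V_{k-1}$. Lemma~\ref{lem:ring} therefore bounds the cost of stage $k$ by $\E\log(\mu(V_{k-1})/\mu(V_k))+\log(2e)$. Given $J=j$, the first terms telescope to
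\begin{align*}
\E\log\frac1{\mu(V_j)}&=I(\Psi;c_1,\dots,c_j)\\
&\le I(\Psi;c_j)+\sum_{k<j}I(\Psi;c_k\mid c_j),
\end{align*}
where we used that the $c_k$ are independent given $\Psi$. Here $I(\Psi;c_j)=(d-1)(\log L+2j)$. Also, $c_k$ lies in $S(c_j,(\sqrt{t_k}+\sqrt{t_j})^2)$, so
\begin{equation*}
I(\Psi;c_k\mid c_j)\le2(d-1)\log(1+2^{k-j}).
\end{equation*}
These terms sum to at most $2.51(d-1)$. The expected length is thus at most
\begin{equation*}
(d-1)\big(\log L+\tfrac{16}3+2.51\big)+\tfrac83\log(2e)\le d\log L+8d .
\end{equation*}
The theorem follows from $L\le4\ln(2/\eps)$.
\end{proof}

The intervals laid out by Bob come from Massar et al.~\cite{mbcc}, and Montina~\cite{montina12,montina13} earlier used channel simulation and randomized descriptions of the state for this task. The gain here has a geometric explanation. An accepted center is exactly uniform on its cap, so the error points in a random direction. A ring of radius about $L^{-1/2}$ then gives each amplitude to within about $d^{-1/2}$, except with probability $e^{-\Omega(L)}$. The ring toss code ensures that the term $d\log L$ is paid once rather than at every stage.

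\section{Spread Rings}\label{sec:spread}
Under the Born rule, the overlap between the state and the vector that Bob outputs has a density with a double zero at the origin. We show that a short protocol cannot produce such a zero. From now on we work in $\R^d$, the symbols $c_i,C_i,\delta_0$ denote positive absolute constants, and $d$ exceeds a large constant $d_0$.

The behavior near orthogonality is also the obstruction in~\cite{gsv}. Montanaro's bound rests on the anti-concentration theorem of Chakrabarti and Regev~\cite{cr} for inner products of large sets. We need a pointwise statement, valid for much smaller sets.

\begin{definition}[Spread Measure]
Let $\nu=f\gamma_{m,\tau}$ be a probability measure, with $f$ bounded and compactly supported. We call $\nu$ \emph{$\delta$-spread at $(m,\tau)$} if
\begin{equation}\label{eq:spread}
\int f\,d\gamma_{m',\tau'}\le(\tau/\tau')^{\delta d}\quad\text{for all }m'\text{ and }\tau'\le\tau .
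\end{equation}
When $(m,\tau)=(0,1)$, we simply say $\delta$-spread.
\end{definition}
If $X\sim\nu$, then $x=(X-m)/\tau$ is $\delta$-spread. Writing out~\eqref{eq:spread} for $x$ gives, for all $\theta\in\R^d$ and $a\ge0$,
\begin{equation}\label{eq:mgf}
\E e^{\ip\theta x-a|x|^2/2}\le(1+a)^{-(1-\delta)d/2}\,e^{|\theta|^2/(2+2a)} .
\end{equation}
Taking $a=0$ shows that $\E x=0$, so $m$ is the mean of $\nu$.

We obtain spread measures by tossing Gaussian rings, each aimed at the mass that earlier rings have missed. This is a Gaussian analogue of the density-restoring partition of~\cite{gpw}.

\begin{lemma}[Partition into spread rings]\label{lem:partition}
Let $0<\delta<1$, and let $\nu=f\gamma_{m,\tau}$ be a probability measure with $f$ bounded and compactly supported. Then $\nu$ is a countable mixture $\sum_iw_i\nu_i$, where $\nu_i=f_i\gamma_{m_i,\tau_i}$ is $\delta$-spread at $(m_i,\tau_i)$ and $\tau_i\le\tau/2$. Except for indices of total weight at most $e^{-\delta d}$,
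\begin{equation}\label{eq:potential}
\|f_i\|_\infty\,\tau_i^{-\delta d}\le(2e)^{\delta d}\,\|f\|_\infty\,\tau^{-\delta d}.
\end{equation}
\end{lemma}
\begin{proof}
Start with $g_1=f$, and let $r_i=\int g_i\,d\gamma_{m,\tau}$ be the remaining mass. While $r_i>0$, choose $(m_i,\tau_i)$ to maximize
\begin{equation*}
(\tau')^{\delta d}\int g_i\,d\gamma_{m',\tau'}\quad\text{over }m'\in\R^d,\ 0<\tau'\le\tau/2 .
\end{equation*}
Since $\gamma_{m,\tau}$ is a mixture of the measures $\gamma_{m',\tau/2}$, the supremum is at least $(\tau/2)^{\delta d}r_i$. The objective is continuous and tends to zero, uniformly in $i$, as $\tau'\to0$ or $|m'|\to\infty$. So the supremum is attained.

Let $h_i$ be the bounded function $\gamma_{m_i,\tau_i}/\gamma_{m,\tau}$, scaled to have maximum one. Ring $i$ catches a remaining point $X$ with probability $h_i(X)$. That is, $g_{i+1}=g_i(1-h_i)$ and $w_i=r_i-r_{i+1}$. The caught mass, normalized, is $f_i\gamma_{m_i,\tau_i}$ with $f_i=g_i/\int g_i\,d\gamma_{m_i,\tau_i}$. Maximality gives~\eqref{eq:spread} and
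\begin{equation*}
\|f_i\|_\infty\,\tau_i^{-\delta d}\le\|f\|_\infty(\tau/2)^{-\delta d}/r_i .
\end{equation*}

If $r_i$ stayed bounded away from zero, the pairs $(m_i,\tau_i)$ would stay in a compact set. The $h_i$ would then be uniformly bounded below on the support of $f$, forcing $r_i\to0$. Hence the rings exhaust $\nu$. The indices with $r_i<e^{-\delta d}$ have total weight at most $e^{-\delta d}$, and the others satisfy~\eqref{eq:potential}.
\end{proof}

The next lemma is a local form of the principle that most projections of a high-dimensional measure are Gaussian~\cite{df}. It is proved in the Appendix.

\begin{lemma}[Local limit theorem]\label{lem:llt}
Let $d^{-1/2}\le\delta\le\delta_0$. Let $x$ be $\delta$-spread, and let $y$ be independent of $x$, with law at most $e^{\delta d}$ times a $\delta$-spread law. Then $t=\ip xy/\sqrt d$ has a density $F$, and
\begin{align}
\tfrac12\varphi(v)\le F(v)&\le2\varphi(v)&&\text{for }|v|\le c_0\delta^{-1/4},\label{eq:local}\\
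|\E e^{i\xi t}|&\le(1+2\xi^2/d)^{-d/20}&&\text{for }\xi\in\R,\label{eq:decay}\\
\E e^{2|t|}&\le2e^4.\label{eq:tail}
\end{align}
\end{lemma}

\subsection{Tossing Rings in Rounds}
\begin{definition}[Dense Pair]
For $D\ge1$, a pair $(X,Y)$ is \emph{$D$-dense} if $X$ and $Y$ are independent, have norm at most $2\sqrt d$, and have densities at most $e^{Dd}$ with respect to $\gamma$. For such a pair, put
\begin{equation}
z=\ip XY/\sqrt d,\qquad p(s)=\Prob(|z|\le s).
\end{equation}
\end{definition}

Fix $\delta\in[d^{-1/2},\delta_0]$ and put $\beta=e^{-\delta d/3}$. We reveal information about a $D$-dense pair in rounds. Throughout, $X$ and $Y$ remain conditionally independent, with laws $f\gamma_{m,\tau}$ and $f'\gamma_{m',\tau'}$. Initially $m=m'=0$ and $\tau=\tau'=1$. A round has four steps:
\begin{enumerate}
\item Apply Lemma~\ref{lem:partition} to $Y$, reveal its ring, and update $(m',\tau')$.
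\item Reveal $\ip X{m'}/\sqrt d$, rounded to the nearest multiple of $\beta$.
\item Apply Lemma~\ref{lem:partition} to $X$, reveal its ring, and update $(m,\tau)$.
\item Reveal $\ip mY/\sqrt d$, rounded in the same way.
\end{enumerate}
We \emph{abort} if a ring violates~\eqref{eq:potential}, or if a rounded value has conditional probability below $e^{-\delta d}$. The centers are means of measures on the ball of radius $2\sqrt d$. So each rounded value has at most $8\sqrt d/\beta+2\le e^{\delta d/2}$ possibilities, and a round aborts with probability at most $4e^{-\delta d/2}$.

Suppose round $j$ ends with no abort so far, and let $\mathcal F_j$ be the information revealed. Given $\mathcal F_j$, the vectors $x=(X-m)/\tau$ and $y=(Y-m')/\tau'$ satisfy the assumptions of Lemma~\ref{lem:llt}. Put $t_j=\ip xy/\sqrt d$ and $\sigma_j=\tau\tau'$. The identity
\begin{equation*}
\ip XY=\ip X{m'}+\ip mY-\ip m{m'}+\tau\tau'\ip xy
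\end{equation*}
shows that there is an $\mathcal F_j$-measurable number $z_j$ with
\begin{equation}\label{eq:center}
|z-z_j-\sigma_jt_j|\le\beta .
\end{equation}
Each round multiplies $\|f\|_\infty\tau^{-\delta d}$ by at most $(2e)^{\delta d}e^{\delta d}\le e^{3\delta d}$. Since $\|f\|_\infty\ge1$, we get $\tau\ge e^{-D/\delta-3j}$, and likewise for $\tau'$. With $\sigma_0=1$, it follows that
\begin{equation}\label{eq:scales}
e^{-2D/\delta-6j}\le\sigma_j\le\sigma_{j-1}/4 .
\end{equation}

\subsection{Zeros of the Overlap Density}
The first lemma below says that the density of $z$ cannot vanish at the origin to low order. The second says that it cannot vanish to high order if $z$ is typically bounded.

\begin{lemma}\label{lem:low}
Let $(X,Y)$ be $D$-dense, let $N\ge1$, and suppose
\begin{equation}\label{eq:range}
C_1DN^4\le\ln\frac1s\le\ln\frac1{s'}\le\frac d{C_1N^5}.
\end{equation}
Then $p(s')/s'\ge c_1\big(p(s)-s^N\big)/s$.
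\end{lemma}
\begin{proof}
Let $R=CN$, where $C\ge96$ is a constant so large that $\delta=(c_0/(2R))^4\le\delta_0$. Then~\eqref{eq:local} holds on $[-2R,2R]$. Run $J=\lfloor\frac1{12}\ln(1/s)\rfloor$ rounds. For $C_1$ large, \eqref{eq:range} gives $N^9\le d$, hence $\delta\ge d^{-1/2}$. It also gives $J\ge\frac1{24}\ln(1/s)$ and
\begin{equation*}
\delta d\ge12N\ln\frac1{s'},\qquad\frac{2D}\delta+\ln R\le\frac12\ln\frac1s .
\end{equation*}
Consequently $\beta\le s'/2$, and~\eqref{eq:scales} yields $\sigma_j\ge Rs$ for $j\le J$. The probability of an abort is at most $4Js^{6N}\le s^N/2$.

Call round $j$ \emph{centered} if it ends with no abort so far and $|z_j|\le R\sigma_j$. Condition on $\mathcal F_j$ in such a round, and put $v_0=-z_j/\sigma_j$. By~\eqref{eq:center},
\begin{equation*}
|t_j-v_0|\le\frac{s'}{2\sigma_j}\ \Rightarrow\ |z|\le s',\qquad
|z|\le s\ \Rightarrow\ |t_j-v_0|\le\frac{2s}{\sigma_j}.
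\end{equation*}
Both intervals lie within $2/R$ of $v_0$, where $\varphi$ varies by a factor of at most $e^8$. So~\eqref{eq:local} gives, with $c_1=e^{-8}/16$,
\begin{equation*}
\Prob(|z|\le s'\mid\mathcal F_j)/s'\ge c_1\Prob(|z|\le s\mid\mathcal F_j)/s .
\end{equation*}
We apply this at the first centered round. It then remains to show that the event
\begin{equation*}
\mathcal B=\{|z|\le s,\ \text{no abort, no round is centered}\}
\end{equation*}
has probability at most $s^N/2$.

Let $\mathcal A_j$ be the event of no abort through round $j$, and put $u_j=(z-z_j)/\sigma_j$. On $\mathcal A_j$ we have $|u_j-t_j|\le1$, so $\E[e^{2|u_j|}\mid\mathcal F_j]\le2e^6$ by~\eqref{eq:tail}. Define $\Delta_J=u_J$ and, for $j<J$,
\begin{equation*}
\Delta_j=\frac{z_{j+1}-z_j}{\sigma_j}=u_j-\frac{\sigma_{j+1}}{\sigma_j}u_{j+1}.
\end{equation*}
For $j<J$, the variable $\Delta_j$ is $\mathcal F_{j+1}$-measurable and satisfies $e^{|\Delta_j|}\le\frac12(e^{2|u_j|}+e^{2|u_{j+1}|})$. Hence $\E[\mathbf 1_{\mathcal A_{j+1}}e^{|\Delta_j|}\mid\mathcal F_j]\le2e^6$ on $\mathcal A_j$. Conditioning successively gives
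\begin{equation*}
\E\Big[\mathbf 1_{\mathcal A_J}\exp\sum_{j\le J}|\Delta_j|\Big]\le(2e^6)^J .
\end{equation*}
On the other hand, $|u_j|\le|\Delta_j|+|u_{j+1}|/4$ for $j<J$, so $\sum_j|\Delta_j|\ge\frac34\sum_j|u_j|$. On $\mathcal B$, every $|u_j|$ is at least $R-1$. Markov's inequality now gives
\begin{equation*}
\Prob(\mathcal B)\le(2e^6)^Je^{-3(R-1)J/4}\le e^{-RJ/2}\le s^{2N}\le s^N/2 .\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:high}
Let $(X,Y)$ be $D$-dense with $p(20)\ge1/2$, and put $A=e^{C_2D}$. If $A\le\ln(1/s)\le d/C_2$, then $p(s)\ge s^A$.
\end{lemma}
\begin{proof}
Run one round with $\delta=\delta_0$. For $C_2$ large we have $\beta\le s/2$. By~\eqref{eq:tail} and~\eqref{eq:center}, the event that the round aborts or $|z-z_1|>10$ has probability below $1/4$. So with probability at least $1/4$, the round does not abort and $|z_1|\le30$. Condition on such an outcome, and let $F$ be the density of $t_1$.

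Put $v_0=-z_1/\sigma_1$ and $B=30e^{2D/\delta_0+6}+1$, so that $|v_0|\le B-1$. If $|t_1-v_0|\le s$, then $|z|\le s$. It therefore suffices to bound $I=\int_{v_0-s}^{v_0+s}F$ from below.

Let $k=\lceil300B^2\rceil$. For $C_2$ large, $2k+1\le A\le d/20$ and $s\le1/(40Bk)$. Since $k\le d/20$, the right side of~\eqref{eq:decay} is at most $(1+\xi^2/(10k))^{-k}$. Fourier inversion then gives
\begin{equation*}
\|F^{(k)}\|_\infty\le(10k)^{(k+1)/2}.
\end{equation*}
Split $[v_0-s,v_0+s]$ into $2k$ equal intervals. In every second one, pick a point where $F\le kI/s$. These $k$ points lie in $[-B,B]$ and are at least $s/k$ apart. Lagrange interpolation at these points, evaluated at $0$, gives
\begin{equation*}
F(0)\le kI\Big(\frac{Bk}s\Big)^k+(10k)^{(k+1)/2}\frac{B^k}{k!}.
\end{equation*}
The last term is at most $\sqrt{10k}\,2^{-k}<0.09$, while $F(0)>0.19$ by~\eqref{eq:local}. Hence
\begin{equation*}
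p(s)\ge\frac1{40k}\Big(\frac s{Bk}\Big)^k\ge s^{2k+1}\ge s^A.\qedhere
\end{equation*}
\end{proof}

\section{Characterizing the Cost of Accuracy}
\begin{theorem}\label{thm:lower}
There are constants $c,\eps_0>0$ and $d_0$ such that, for $d\ge d_0$ and $2^{-d}\le\eps\le\eps_0$,
\begin{equation}
W_\eps(d)\ge c\,d\log\frac1\eps,\qquad C_\eps(d)\ge c\,d\log\log\frac1\eps .
\end{equation}
\end{theorem}
\begin{proof}
Let $\psi$ be uniform on the real unit sphere, and let Bob measure in an independent Haar-random real orthonormal basis $(u_1,\dots,u_d)$. Let $b$ be his output, and put $\omega=\sqrt d\ip\psi{u_b}$.

Under the Born rule, $\omega$ has density $\omega^2g(\omega)$, where $g$ is the density of $\sqrt d\,\psi_1$. For large $d$ we have $g\le1$ everywhere, $g\ge1/5$ on $[-1,1]$, and $\int\omega^4g(\omega)\,d\omega\le3$.

Draw two independent radii, each distributed as $|G|$ conditioned on $[\sqrt d/2,2\sqrt d]$. Multiply $\psi$ and $u_b$ by these radii to get $X$ and $Y$, and put $z=\ip XY/\sqrt d$. Then $|\omega|/4\le|z|\le4|\omega|$. So under any $\eps$-simulation, for $0<s\le1$,
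\begin{gather}
c_2s^3-\eps\le\Prob(|z|\le s)\le C_3s^3+\eps,\label{eq:born}\\
\Prob(|z|>20)\le3/25+\eps.\label{eq:bulk}
\end{gather}

Fix $Z$. The inputs that produce a given transcript and output form a product set, which we call a \emph{cell}. Let $w$ be its probability. Given the cell, $\psi$ and $u_b$ are independent, with densities at most $1/w$ with respect to the uniform measure. The conditioning on the radii has probability at least $1/2$. Thus $(X,Y)$ is $D$-dense on every cell with $2/w\le e^{Dd}$.

\emph{Worst-case length.} Suppose the protocol sends at most $\ell$ bits, and put $D=1+\ln(2d\,2^\ell)/d$. For each $Z$ there are at most $d\,2^\ell$ cells, so those with $2/w>e^{Dd}$ have total probability at most $e^{-d}$.

We may assume $\eps\ge e^{-c_3d}$ for a small constant $c_3$, because raising $\eps$ to this value changes $\log(1/\eps)$ by a bounded factor. Take $N=4$, $s=\eps^{1/4}$ and $s'=\kappa s$, where $\kappa<1$ is a constant with $C_3\kappa^2\le c_1c_2/2$. The last inequality in~\eqref{eq:range} then holds. If the first holds too, we can average Lemma~\ref{lem:low} over the cells. Using~\eqref{eq:born} and $e^{-d}\le\eps=s^4$, we obtain
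\begin{equation*}
\frac{C_3\kappa^3s^3+s^4}{\kappa s}\ge c_1\frac{c_2s^3-3s^4}s .
\end{equation*}
This is false when $\eps_0$ is small. Hence $4^5C_1D>\ln(1/\eps)$. As $D\le2+\ell/d$, the first bound follows.

\emph{Expected length.} Now let $\ell$ be the expected length on our random input. Since transcripts are prefix-free, $\E\ln(1/w)\le\ln(d\,2^\ell)$. Put $D=1+4\ln(d\,2^\ell)/d$. By Markov's inequality, the cells with $2/w>e^{Dd}$ have total probability at most $1/4$. By~\eqref{eq:bulk}, the same holds for the cells with $p(20)<1/2$. So with probability at least $1/2$, the pair $(X,Y)$ on the realized cell is $D$-dense with $p(20)\ge1/2$.

We may assume $\eps\ge e^{-\sqrt d}$, because raising $\eps$ to this value changes $\log\log(1/\eps)$ by a bounded factor. Set
\begin{equation*}
A=e^{C_2D},\quad N=A+1,\quad s=e^{-C_1DN^4},\quad s'=\eps^{1/3}.
\end{equation*}
Suppose that $3C_1DN^5\le\ln(1/\eps)$. Since $\ln(1/\eps)\le\sqrt d$, the ranges in Lemmas~\ref{lem:low} and~\ref{lem:high} are both respected, and $s^A\ge s'$. On each of the cells just selected,
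\begin{equation*}
p(s')\ge c_1s'\,\frac{s^A-s^{A+1}}s\ge c_1s's^A\ge c_1\eps^{2/3}.
\end{equation*}
Then~\eqref{eq:born} gives $(C_3+1)\eps\ge c_1\eps^{2/3}/2$, which is false when $\eps_0$ is small. Hence
\begin{equation*}
\ln(1/\eps)<3C_1DN^5\le e^{C_4D}.
\end{equation*}
As $D\le2+3\ell/d$, the second bound follows.
\end{proof}

Combining Theorem~\ref{thm:lower} with Theorem~\ref{thm:upper} and the net bound in~\eqref{eq:oldW} settles the dependence on the accuracy.

\begin{corollary}[Cost of Approximate Simulation]\label{cor:main}
For $d\ge d_0$ and $2^{-d}\le\eps\le\eps_0$,
\begin{equation}
W_\eps(d)=\Theta\Big(d\log\frac1\eps\Big),\qquad C_\eps(d)=\Theta\Big(d\log\log\frac1\eps\Big).
\end{equation}
In both cases, a single message from Alice achieves the bound.
\end{corollary}

For example, simulating $n$ qubits with error $2^{-n}$ costs $\Theta(n2^n)$ bits in the worst case but $\Theta(2^n\log n)$ bits on average. At the endpoint $\eps=2^{-d}$, the expected cost reaches the order of the protocols in~\cite{mbcc,csb}.

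\begin{corollary}[Entanglement Simulation]
Suppose Alice and Bob each receive a measurement on one half of a maximally entangled state of local dimension $d$. They must output a pair of outcomes within total variation distance $\eps$ of the quantum distribution. In the range of Corollary~\ref{cor:main}, the optimal worst-case and expected costs have the orders stated there.
\end{corollary}
\begin{proof}
For the upper bounds, we use the standard reduction~\cite{mbcc}. Alice samples her outcome, samples a pure state from a decomposition of Bob's conditional state, and simulates sending it.

For the lower bounds, give the parties independent Haar-random real bases $(v_a)$ and $(u_b)$. The outcomes $(a,b)$ have probability $\ip{v_a}{u_b}^2/d$. With $\psi=v_a$, the variable $\omega$ has the same quantum law as in the proof of Theorem~\ref{thm:lower}. That proof applies with cells indexed by the transcript and both outputs, which replaces $d\,2^\ell$ by $d^2\,2^\ell$.
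\end{proof}

\section{Discussion}
We have determined, up to constant factors, how the classical cost of quantum communication grows with accuracy. A bounded-length simulator must spend $\Theta(d)$ further bits each time the error is halved. A variable-length simulator spends that much only when the error is squared. The converse uses only real inputs, and only the error averaged over uniformly random states and bases.

Several questions remain. Our constants are not matched, and we do not know whether the leading term $d\log\log(1/\eps)$ of Theorem~\ref{thm:upper} is sharp. The converse needs large $d$, and its worst-case bound stops growing at order $d^2$. It therefore does not give the unbounded noise-tolerant separation in fixed dimension that is sought in~\cite{gsv}. Finally, the encoder of the nested ring code examines exponentially many rings in $d$, and it would be useful to reach the same rate efficiently.

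\appendices
\section{Proof of the Local Limit Theorem}
We prove Lemma~\ref{lem:llt}, taking $\delta_0\le1/3600$. Let $\Phi(\zeta)=\E e^{\zeta t}$, which is entire because $x$ and $y$ are bounded. We will use that, for $0\le q<1$, \eqref{eq:mgf} gives
\begin{equation}\label{eq:norm}
\E e^{q|x|^2/2}=\E e^{\sqrt q\ip Gx}\le\E e^{q|G|^2/2}=(1-q)^{-d/2}.
\end{equation}

\emph{Step 1: replacing $y$ by a Gaussian.} Let $\rho>0$. By Bayes' rule,
\begin{equation*}
\gamma_{y,\rho}(v)\,\gamma(y)=\gamma_{0,\sqrt{1+\rho^2}}(v)\,\gamma_{v',\tau}(y),
\end{equation*}
where $v'=v/(1+\rho^2)$ and $\tau^{-2}=1+\rho^{-2}$. So~\eqref{eq:spread} shows that the density of $y+\rho G$ is at most
\begin{equation*}
\Lambda=e^{\delta d}(1+\rho^{-2})^{\delta d/2}
\end{equation*}
times that of $\sqrt{1+\rho^2}\,G$. Define
\begin{equation*}
H(v)=\E_x\exp\Big(\frac{\zeta\ip xv}{\sqrt d}-\frac{\rho^2\zeta^2|x|^2}{2d}\Big),
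\end{equation*}
so that $\Phi(\zeta)=\E H(y+\rho G)$. For an integer $k\ge1$, Jensen's inequality gives $|\Phi(\zeta)|^{2k}\le\Lambda\,\E|H(\sqrt{1+\rho^2}\,G)|^{2k}$.

Expand the power using independent copies $x_1,\dots,x_{2k}$ of $x$, with $\zeta_j=\zeta$ for $j\le k$ and $\zeta_j=\bar\zeta$ otherwise. Integrating over $G$ yields
\begin{equation}\label{eq:power}
|\Phi(\zeta)|^{2k}\le\Lambda\,\E e^{Q_1+Q_2},
\end{equation}
where
\begin{align*}
Q_1&=\frac{\re\zeta^2}{2d}\sum_j|x_j|^2,\\
Q_2&=\frac{1+\rho^2}{2d}\sum_{j\ne l}\re(\zeta_j\zeta_l)\ip{x_j}{x_l}.
\end{align*}

\emph{Step 2: small $\zeta$.} Suppose $0<|\zeta|^2\le\sqrt\delta\,d$. Take $\rho=1$ and $k=\lfloor\sqrt\delta\,d/|\zeta|^2\rfloor$, so that $\Lambda\le e^{2\delta d}$. Put $q=2\re\zeta^2/d$, and note that $|q|\le2\sqrt\delta$. Using~\eqref{eq:norm} for $q\ge0$ and~\eqref{eq:mgf} for $q<0$, we get $\E e^{q|x|^2/2}\le e^{d(q+\delta|q|+q^2)/2}$. Hence
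\begin{equation*}
\E e^{2Q_1}\le\exp\big(2k(\re\zeta^2+3\sqrt\delta|\zeta|^2)\big).
\end{equation*}

Next, $Q_2$ is affine in each $x_j$. By~\eqref{eq:mgf} with $a=0$, replacing the $x_j$ by standard Gaussians, one at a time, can only increase $\E e^{2Q_2}$. Let $\Gamma$ be the symmetric matrix with zero diagonal and off-diagonal entries $4\re(\zeta_j\zeta_l)/d$. Its Frobenius norm satisfies $\|\Gamma\|_F\le8k|\zeta|^2/d\le1/2$, and its trace is zero. Therefore
\begin{equation*}
\E e^{2Q_2}\le\det(I-\Gamma)^{-d/2}\le e^{d\|\Gamma\|_F^2/2}\le e^{32k\sqrt\delta|\zeta|^2}.
\end{equation*}
Apply Cauchy--Schwarz in~\eqref{eq:power} and use $\delta d/k\le2\sqrt\delta|\zeta|^2$. With $\eta=12\sqrt\delta\le1/5$, the result is
\begin{equation}\label{eq:small}
|\Phi(\zeta)|\le\exp\big(\tfrac12\re\zeta^2+\eta|\zeta|^2\big)\quad\text{for }|\zeta|^2\le\sqrt\delta\,d .
\end{equation}
Taking $\zeta=\pm2$ proves~\eqref{eq:tail}. Taking $\zeta=i\xi$ proves~\eqref{eq:decay} for $|\xi|\le T$, where $T^2=\sqrt\delta\,d/2$.

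\emph{Step 3: high frequencies.} Let $\zeta=i\xi$ with $|\xi|>T$, and put $q=2\xi^2/d>\sqrt\delta$. Take $k=1$ and $\rho^2=1/(32(1+q))$. Then $\Lambda\le e^{3\delta d}(1+q)^{\delta d/2}$ and
\begin{equation*}
Q_1+Q_2\le-\tfrac q4|x_1-x_2|^2+\tfrac{\rho^2q}4\big(|x_1|^2+|x_2|^2\big).
\end{equation*}
Conditioning on $x_2$ and applying~\eqref{eq:mgf} with $a=q$ and $\theta=qx_2$ gives
\begin{equation*}
\E e^{-q|x_1-x_2|^2/2}\le(1+q)^{-(1-\delta)d/2}.
\end{equation*}
Also, $\rho^2q\le\min\{1,\ln(1+q)\}/32$, so~\eqref{eq:norm} gives $\E e^{\rho^2q|x|^2/2}\le(1+q)^{d/32}$. By~\eqref{eq:power} and Cauchy--Schwarz,
\begin{align*}
|\Phi(i\xi)|^2&\le e^{3\delta d}(1+q)^{d(\delta/2-(1-\delta)/4+1/32)}\\
&\le e^{3\delta d}(1+q)^{-d/5}\le(1+q)^{-d/10}.
\end{align*}
The last step uses $q>\sqrt\delta$ and $\delta\le1/3600$. This completes~\eqref{eq:decay}, and shows that $t$ has a continuous density $F$.

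\emph{Step 4: inversion.} Let $|v|\le c_0\delta^{-1/4}$. Since $\delta\ge d^{-1/2}$, we have $v^2\le c_0^2d^{1/4}$ and $T^2\ge d^{3/4}/2$. In the formula
\begin{equation*}
F(v)=\frac1{2\pi}\int\Phi(i\xi)e^{-i\xi v}\,d\xi,
\end{equation*}
the range $|\xi|>T$ contributes $O(e^{-T^2/40})$ by~\eqref{eq:decay}. Move the remaining segment to the line $\re\zeta=v$. By~\eqref{eq:small}, the integrand is at most $e^{-T^2/10}$ on the two horizontal sides. With $h(\zeta)=\Phi(\zeta)e^{-\zeta^2/2}$, we obtain
\begin{equation*}
F(v)=\frac{e^{-v^2/2}}{2\pi}\int_{-T}^Th(v+i\xi)e^{-\xi^2/2}\,d\xi+O(e^{-T^2/40}).
\end{equation*}

We have $h(0)=1$, and $|h(\zeta)|\le e^{\eta|\zeta|^2}$ for $|\zeta|^2\le2T^2$. Apply the Schwarz lemma on the disc of radius $\eta^{-1/2}$, and the triangle inequality outside it. This gives
\begin{equation*}
|h(\zeta)-1|\le4\sqrt\eta\,|\zeta|\,e^{\eta|\zeta|^2}\quad\text{for }|\zeta|^2\le2T^2 .
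\end{equation*}
Consequently,
\begin{equation*}
\frac{F(v)}{\varphi(v)}=1+O\big(\sqrt\eta\,(1+|v|)e^{\eta v^2}\big)+O\big(e^{v^2/2-T^2/40}\big).
\end{equation*}
Since $\sqrt\eta\,|v|\le\sqrt{12}\,c_0$, choosing $c_0$ and $\delta_0$ small and $d_0$ large proves~\eqref{eq:local}.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{cgm} N.~J. Cerf, N.~Gisin, and S.~Massar, ``Classical teleportation of a quantum bit,'' \emph{Phys. Rev. Lett.}, vol.~84, p.~2521, 2000.
\bibitem{tb} B.~F. Toner and D.~Bacon, ``Communication cost of simulating Bell correlations,'' \emph{Phys. Rev. Lett.}, vol.~91, 187904, 2003.
\bibitem{rtq} M.~J. Renner, A.~Tavakoli, and M.~T. Quintino, ``Classical cost of transmitting a qubit,'' \emph{Phys. Rev. Lett.}, vol.~130, 120801, 2023.
\bibitem{bct} G.~Brassard, R.~Cleve, and A.~Tapp, ``Cost of exactly simulating quantum entanglement with classical communication,'' \emph{Phys. Rev. Lett.}, vol.~83, p.~1874, 1999.
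\bibitem{mbcc} S.~Massar, D.~Bacon, N.~J. Cerf, and R.~Cleve, ``Classical simulation of quantum entanglement without local hidden variables,'' \emph{Phys. Rev. A}, vol.~63, 052305, 2001.
\bibitem{csb} R.~Castellano, P.~Sekatski, and N.~Brunner, ``The cost of classically simulating quantum communication is as high as it could be,'' arXiv:2610.19060, 2026.
\bibitem{gsv} C.~de Gois, T.~S.~R. Santos, and C.~Vieira, ``Quantum communication and Bell nonlocality require infinite classical communication to simulate,'' arXiv:2609.04182, 2026.
\bibitem{montanaro} A.~Montanaro, ``Quantum states cannot be transmitted efficiently classically,'' \emph{Quantum}, vol.~3, p.~154, 2019.
\bibitem{hb} V.~Havl\'i\v{c}ek and J.~Barrett, ``Simple communication complexity separation from quantum state antidistinguishability,'' arXiv:1911.01927, 2019.
\bibitem{ring} S.~Hill, F.~Alajaji, T.~Linder, and G.~Flamich, ``Rejection sampling is optimal for relative entropy coding,'' arXiv:2604.23076, 2026.
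\bibitem{montina12} A.~Montina, ``Epistemic view of quantum states and communication complexity of quantum channels,'' arXiv:1206.2961, 2012.
\bibitem{montina13} A.~Montina, ``Exponential communication gap between weak and strong classical simulations of quantum communication,'' arXiv:1301.3452, 2013.
\bibitem{cr} A.~Chakrabarti and O.~Regev, ``An optimal lower bound on the communication complexity of gap-Hamming-distance,'' \emph{SIAM J. Comput.}, vol.~41, no.~5, pp.~1299--1317, 2012.
\bibitem{gpw} M.~G\"o\"os, T.~Pitassi, and T.~Watson, ``Query-to-communication lifting for BPP,'' in \emph{Proc. IEEE FOCS}, 2017.
\bibitem{df} P.~Diaconis and D.~Freedman, ``Asymptotics of graphical projection pursuit,'' \emph{Ann. Statist.}, vol.~12, no.~3, pp.~793--815, 1984.
\end{thebibliography}

\end{document}
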